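\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Stability of scalar radiative shock profiles\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the orbital asymptotic stability of scalar radiative shock profiles, a theorem of Lattanzio, Mascia, Nguyen, Plaza and Zumbrun. An explicit family of barriers replaces the Evans functions, the resolvent kernel and the Green function bounds. The decay in $L^\infty$ comes from a single inequality, which is evaluated at a maximum point and integrated over level sets. One energy estimate then controls the derivatives. All the decay rates of the original theorem are obtained, and its spectral hypothesis is not needed. We also correct one point of its statement: the $H^4$ bound is linear in the size of the data when the fifth derivative of the flux is Lipschitz near the sonic value, but not for every $C^5$ flux.
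\end{abstract}

\noindent\textbf{Key words.} Hyperbolic-elliptic systems, radiative shock, maximum principle, decay rates.

\noindent\textbf{AMS subject classifications.} 35B35, 35B50, 35L67.

\section{Introduction}

Hamer's approximation \cite{Hm} of the equations of a radiating gas leads to systems of the form
\begin{equation}\label{model}
\begin{aligned}
u_t+f(u)_x+Lq_x&=0,\\
-q_{xx}+q+M(u)_x&=0,
\end{aligned}
\end{equation}
with scalar unknowns $u,q$, for $x\in\R$, $t\ge0$. Here $L$ is a constant. A \emph{radiative shock profile} is a traveling wave of \eqref{model} joining two states $(u_\pm,0)$. After subtracting a linear function from $f$, we may take its speed to be zero, so that
\begin{equation}\label{profile}
f(U)'+LQ'=0,\qquad -Q''+Q+M(U)'=0,\qquad (U,Q)(\pm\infty)=(u_\pm,0).
\end{equation}
We work under the structural hypotheses of \cite{LMNPZ}:
\begin{align}
&f,M\in C^5, \tag{A0}\label{A0}\\
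&f''>0\quad\text{on }[u_+,u_-], \tag{A1}\\
&f(u_-)=f(u_+), \tag{A2}\\
&u_+<u_-, \tag{A3}\\
&LM'>0\quad\text{on }[u_+,u_-]. \tag{A4}
\end{align}
Thus $f'(u_+)<0<f'(u_-)$, and $f'$ has exactly one zero $u_*$ in $(u_+,u_-)$, the \emph{sonic value}. As in \cite{LMNPZ}, the profile has no subshock: $U\in C^1(\R;[u_+,u_-])$. We translate it so that $U(0)=u_*$, put
\[
a(x):=f'(U(x)),\qquad b(x):=M'(U(x)),
\]
and assume finally that
\begin{equation}\tag{A5}\label{A5}
Lb(0)+\tfrac92a'(0)>0 .
\end{equation}
This is the case $k=4$ of the conditions (A5$_k$) of \cite{LMNPZ}.

Profiles were constructed in \cite{ST,KN,LMS1,LMS2}. For the Burgers flux and linear $M$, Kawashima and Nishibata \cite{KN} proved their stability, with decay rates, using integrated coordinates and $L^1$ contraction. Later results for linear coupling include Serre's $L^1$ stability theorem \cite{Se} and Ohnawa's $L^\infty$ stability of all subcritical waves of the Burgers model \cite{Oh}. General $f$ and $M$ were treated by Lattanzio, Mascia, Nguyen, Plaza and Zumbrun \cite{LMNPZ} through pointwise bounds on the Green function. They assume a spectral condition (D), that two Evans functions have no zeros in $\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}$, and verify it when $b$ is constant or the shock is weak. Their method was extended to systems in \cite{NPZ}. More recently, Cheng and Eun \cite{CE} applied $a$-contraction with shifts to weak composite waves of the radiative Euler equations.

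The purpose of this paper is to give a short direct proof of the main theorem of \cite{LMNPZ}.

\subsection{Main results}

\begin{theorem}\label{main}
Assume \eqref{A0}--\eqref{A5}. There are $\delta,C>0$ with the following property. If $u_0:=\tilde u_0-U$ satisfies $E_0:=|u_0|_{L^1\cap H^4}\le\delta$, then the solution $(\tilde u,\tilde q)$ of \eqref{model} with initial datum $\tilde u_0$ is global. Moreover, there is a $C^1$ function $\alpha$, with $\alpha(0)=0$, such that
\[
(u,q)(x,t):=(\tilde u,\tilde q)(x+\alpha(t),t)-(U,Q)(x)
\]
satisfies, for all $t\ge0$ and $1\le p\le\infty$,
\begin{align}
|u(t)|_{L^p}+|q(t)|_{W^{1,p}}&\le CE_0(1+t)^{-\frac12(1-1/p)},\label{estLp}\\
|\alpha(t)|+(1+t)^{1/2}|\dot\alpha(t)|&\le CE_0,\label{estalpha}\\
|u(t)|_{H^4}+|q(t)|_{H^5}&\le CE_0^{1/2}(1+t)^{-1/4}.\label{estHweak}
\end{align}
If $f^{(5)}$ is Lipschitz near $u_*$, for instance if $f\in C^6$, then
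\begin{equation}\label{estH}
|u(t)|_{H^4}+|q(t)|_{H^5}\le CE_0(1+t)^{-1/4}.
\end{equation}
\end{theorem}

Theorem 1.3 of \cite{LMNPZ} asserts \eqref{estLp} for $p\ge2$, \eqref{estalpha} and \eqref{estH}, under \eqref{A0}--\eqref{A5} and (D). Theorem \ref{main} gives all of this without (D), with one exception. When $f^{(5)}$ is not Lipschitz near $u_*$, the factor $E_0$ in the top-order bound becomes $E_0^{1/2}$. In that case the linear bound is false in general, whatever the choice of shift.

\begin{proposition}\label{counter}
Let $L=1$ and $M(u)=u$, so that {\rm(D)} holds by \cite[Proposition 1.5(i)]{LMNPZ}. There are a flux $f\in C^5$ and a profile satisfying \eqref{A0}--\eqref{A5} for which no constant $C$ has the following property: every sufficiently small $u_0\in C_c^\infty$ admits a Lipschitz shift $\alpha$ with $\alpha(0)=0$ and
\begin{equation}\label{false}
|\dot\alpha(t)|+|\tilde u(\cdot+\alpha(t),t)-U|_{H^4}\le CE_0,\qquad 0\le t\le1 .
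\end{equation}
\end{proposition}

\subsection{Discussion}

The proof compares the solution, in a moving frame, with the functions $U+kh$, where $k$ is a constant and $h$ is $-U'$ plus a small explicit term bounded away from zero. Far from the shock these functions are supersolutions for $k>0$, because characteristics point inward. Near the shock they are not, but the defect is small and the positivity of the radiation kernel absorbs it. The resulting inequality \eqref{key} shows that a weighted sup norm of the perturbation decreases. It also shows that this norm cannot stay near a value $\mu$ for a time longer than $CE_0^2/\mu^2$, which is the rate $t^{-1/2}$.

Several ingredients are adapted from earlier work. The $L^1$ contraction for this model goes back to \cite{ST}. Barriers made of a moving front plus a small correction were used by Fife and McLeod \cite{FM} and, for nonlocal equations, by Chen \cite{Ch}. Pairing an inward drift with a lower bound for the kernel on a compact set is the mechanism of Harris' theorem \cite{HM}. Shifts driven by an average of the perturbation appear in Kang and Vasseur \cite{KV}. The truncation and the interpolation inequality in Section \ref{sec:decay} follow De Giorgi \cite{DG} and Nash \cite{Na}. The role of a sonic point in fixing the phase is emphasized by Duch\^ene and Rodrigues \cite{DR}. The weight in Section \ref{sec:damping} is the one used in \cite{LMNPZ}.

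No result of \cite{LMNPZ} is used in the proof of Theorem \ref{main}. On the other hand, our argument is scalar in nature. It gives neither the pointwise Green function bounds of \cite{LMNPZ} nor an approach to systems.

\subsection{Abstract framework}

Replacing $(q,M)$ by $(Lq,LM)$, we assume from now on that $L=1$. The solutions below stay uniformly close to $[u_+,u_-]$. We may therefore modify $f$ and $M$ outside a neighborhood of this interval so that $\inf_\R M'>0$ and their derivatives of orders $1$ to $5$ are bounded.

Let $\cK:=(1-\partial_x^2)^{-1}$, the convolution with $K(x)=\half e^{-|x|}$. Then $\tilde q=-\partial_x\cK M(\tilde u)$, and \eqref{model} reads
\begin{equation}\label{nonlocal}
\tilde u_t+f(\tilde u)_x+(I-\cK)M(\tilde u)=0 .
\end{equation}
Its linearization about $U$ is $v_t=\cL v$, where
\[
\cL v:=-(av)'-(I-\cK)(bv).
\]
For $0<\gamma\le\half$, the function $\omega_\gamma(x):=\sech(\gamma x)$ satisfies $\omega_\gamma''\le\gamma^2\omega_\gamma$. Since $\cK$ preserves order, we have
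\begin{equation}\label{omega}
|\omega_\gamma'|\le\gamma\omega_\gamma,\qquad \cK\omega_\gamma\le(1-\gamma^2)^{-1}\omega_\gamma\le(1+2\gamma^2)\omega_\gamma .
\end{equation}

We use the standard short-time theory for quasilinear hyperbolic equations \cite[Chapter 2]{Ma}, in which $(I-\cK)M(\tilde u)$ is a term of order zero and only $f',M'\in C^4$ is needed. Since $U'\in H^3$ (Lemma \ref{regularity}), it gives for $u_0\in H^4$ a unique maximal solution with
\[
\tilde u-U\in C([0,T);H^4)\cap C^1([0,T);H^3),
\]
and $T=\infty$ unless $|\tilde u-U|_{H^4}$ is unbounded on $[0,T)$.

We write $v^\pm:=\max(\pm v,0)$. The positive constants $c,C,\eta$ depend only on $f$, $M$ and $U$, and may change from line to line.

\subsection*{Plan of the paper}

Section \ref{sec:prel} proves the facts about the profile that we need, and the $L^1$ contraction. Section \ref{sec:barriers} constructs the barriers, and Section \ref{sec:decay} derives the decay in $L^p$. Section \ref{sec:damping} contains the energy estimate, and Section \ref{sec:nonlinear} completes the proof of Theorem \ref{main}. Proposition \ref{counter} is proved in the Appendix, which is not used elsewhere.

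\section{Preliminaries}\label{sec:prel}

\subsection{Structure of profiles}

With $P:=\cK M(U)$, the profile equations become
\begin{equation}\label{planar}
f'(U)U'=P-M(U),\qquad P'=f(U)-f(u_\pm).
\end{equation}

\begin{lemma}\label{structure}
The function $\rho:=-U'$ is strictly positive and satisfies $\cL\rho=0$. Moreover, $U\in C^5(\R\setminus\{0\})$, and $U^{(j)}=\cO(e^{-\eta|x|})$ as $|x|\to\infty$ for $1\le j\le5$.
\end{lemma}

\begin{proof}
Where $U\ne u_*$, \eqref{planar} is a planar system of class $C^4$, so $U$ is $C^5$ there. At the equilibria $(u_\pm,M(u_\pm))$ its Jacobian has determinant $-1$. They are therefore saddles, which gives the exponential decay.

For $s>0$ let $\beta:=M(U(\cdot+s))-M(U)\in L^1$ and $J:=f(U(\cdot+s))-f(U)$. Then $J'=\cK\beta-\beta$, and $J$ vanishes at infinity and wherever $\beta$ does. Integration over $\{\beta>0\}$ gives
\[
0=-\int_{\{\beta\le0\}}\cK\beta^+-\int_{\{\beta>0\}}\cK\beta^- .
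\]
Since $\int\beta=s(M(u_+)-M(u_-))<0$, we have $\cK\beta^->0$ everywhere. Hence $\{\beta>0\}$ is empty, and $\rho\ge0$.

Differentiating $a\rho=M(U)-P$ gives $(a\rho)'+b\rho=\cK(b\rho)>0$, and in particular $\cL\rho=0$. If $\rho(x_0)=0$, then $a\rho$ either has a local extremum at $x_0$ (when $a(x_0)\ne0$) or is $o(x-x_0)$ (when $a(x_0)=0$). In both cases $(a\rho)'+b\rho$ vanishes at $x_0$, a contradiction.
\end{proof}

It follows that $a'<0$ and
\begin{equation}\label{inward}
a(x)\sgn x\le-c\min(|x|,1).
\end{equation}

\subsection{Regularity near $x=0$}

\begin{lemma}\label{regularity}
We have $U\in C^3(\R)$, and $|U^{(4)}|+|aU^{(5)}|=\cO(|x|^{-\theta})$ as $x\to0$ for some $\theta<\half$. In particular, $U'\in H^3$ and $aU^{(5)}\in L^2$.
\end{lemma}

\begin{proof}
On either side of $0$ define $\tau$ by $dx/d\tau=a(x)$, so that $x\to0$ as $\tau\to+\infty$. Differentiating $f(U)'+M(U)=P$ and using \eqref{planar}, we find for $j=2,3,4$ and $x\neq0$
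\begin{equation}\label{Uj}
\frac{d}{d\tau}U^{(j)}+\bigl(b+(j+1)a'\bigr)U^{(j)}=F_j,
\end{equation}
where $F_j$ is a continuous function of $U,\dots,U^{(j-1)}$. For $j=2,3$ the coefficient has a positive limit, by \eqref{A5}. So if $U\in C^{j-1}$, Duhamel's formula shows that $U^{(j)}$ tends to $F_j(0)/(b(0)+(j+1)a'(0))$ from both sides, and $U\in C^j$. Thus $U\in C^3$.

For $j=4$, $F_4$ is bounded, and by \eqref{A5} the limit of the coefficient exceeds $-\theta|a'(0)|$ for some $\theta\in(0,\half)$. Hence $U^{(4)}=\cO(e^{\theta|a'(0)|\tau})$. This is $\cO(|x|^{-\theta})$, because $|x|$ is comparable to $e^{a'(0)\tau}$. The bound for $aU^{(5)}$ now follows from \eqref{Uj}.
\end{proof}

\subsection{Contraction in $L^1$}

\begin{lemma}\label{contraction}
For $0\le t<T$ we have $|\tilde u(t)-U|_{L^1}\le|u_0|_{L^1}$.
\end{lemma}

\begin{proof}
The bounded $C^1$ function $v:=\tilde u-U$ satisfies, almost everywhere,
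\[
|v|_t+\bigl(\sgn v\,(f(\tilde u)-f(U))\bigr)_x\le(\cK-I)|M(\tilde u)-M(U)| .
\]
By \eqref{omega}, $\frac{d}{dt}\int\omega_\gamma|v|\le C\gamma\int\omega_\gamma|v|$. Apply Gronwall's inequality and let $\gamma\to0$.
\end{proof}

\section{Construction of the barriers}\label{sec:barriers}

\subsection{The weight and the moving frame}

Fix $\gamma\le\half$ smaller than the rate $\eta$ of Lemma \ref{structure} and such that $2\gamma<|a(\pm\infty)|/b(\pm\infty)$. Set
\[
\omega:=\omega_\gamma,\qquad \phi:=\frac{1+\omega}{b}.
\]

\begin{lemma}\label{drift}
There are $c_0,C_0,R>0$ such that
\[
\cL\phi\le C_0\rho-2c_0\omega\quad\text{on }\R,\qquad 3C_0\rho\le c_0\omega\quad\text{for }|x|\ge R .
\]
\end{lemma}

\begin{proof}
We have
\[
\cL\phi=-(a/b)'(1+\omega)+\gamma\,(a/b)\tanh(\gamma x)\,\omega+(\cK-I)\omega .
\]
Here $(a/b)'=\cO(\rho)$, and $\rho/\omega\to0$ at infinity. So \eqref{omega} gives
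\[
\limsup_{x\to\pm\infty}\frac{\cL\phi}{\omega}\le-\gamma\frac{|a(\pm\infty)|}{b(\pm\infty)}+2\gamma^2<0 .
\]
Thus $\cL\phi\le-2c_0\omega$ outside a compact set, for some $c_0>0$. On that set $\rho$ is bounded below, which gives $C_0$. Then take $R$ large.
\end{proof}

Next fix $\eps>0$ so small that
\begin{equation}\label{epsilon}
\frac{\eps C_0}{2R}\max_\R\rho\le\frac14e^{-2R}\,\inf_\R M'\,\min_{[-R,R]}\rho,
\end{equation}
and define
\[
h:=\rho+\eps\phi .
\]
Then $h\in C^1$, $c\le h\le C$, $|h'|\le C\omega$ and $\cL h=\eps\cL\phi$.

We define a shift $\sigma(t)$ and a normalized perturbation $z$ by
\begin{equation}\label{sigma}
\begin{gathered}
w(x,t):=\tilde u(x+\sigma(t),t)=U(x)+h(x)z(x,t),\\
\dot\sigma=\eps C_0\bar z,\qquad \sigma(0)=0,\qquad \bar z(t):=\frac1{2R}\int_{-R}^Rz(x,t)\,dx .
\end{gathered}
\end{equation}
This is an ordinary differential equation whose right side is continuous in $t$ and Lipschitz in $\sigma$. It determines $\sigma\in C^1([0,T))$. The function $z$ is $C^1$ in $(x,t)$. It is also a $C^1$ function of $t$ with values in the continuous functions vanishing at infinity. Set
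\[
m(t):=|z(t)|_{L^\infty}.
\]

\subsection{The comparison inequality}

For a constant $k>0$ let
\[
S:=U+kh,\qquad \beta:=M(w)-M(S),\qquad J:=f(w)-f(S)-\dot\sigma(w-S).
\]
Note that $\beta$ has the sign of $z-k$, and that $J$ vanishes where $z=k$.

\begin{proposition}\label{barrier}
There is $k_0>0$ such that, whenever $0<k\le k_0$ and $m(t)\le2k$,
\begin{equation}\label{key}
hz_t+J_x+\beta-\cK\beta^+\le-c\,\cK(k-z)^+\qquad\text{on }\R .
\end{equation}
The same inequality holds for $-z$, with $S=U-kh$ and with $-\beta,-J$ in place of $\beta,J$.
\end{proposition}

\begin{proof}
Since $w_t+(f(w)-\dot\sigma w)_x+(I-\cK)M(w)=0$, the left side of \eqref{key} equals $-r-\cK\beta^-$, where
\[
r:=(f(S)-\dot\sigma S)'+(I-\cK)M(S).
\]
As $\beta^-\ge c(k-z)^+$, it suffices to prove that $-r\le\half\cK\beta^-$.

The Taylor remainders $f(S)-f(U)-kah$ and $M(S)-M(U)-kbh$ have $x$-derivatives $\cO(k^2\omega)$, because $|U'|+|h'|\le C\omega$. Moreover, $(I-\cK)v=-K'*v'$ with $|K'|=K$, and $\dot\sigma=\cO(k)$. By the profile equation and \eqref{omega},
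\begin{equation}\label{residual}
-r=k\cL h-\dot\sigma\rho+\cO(k^2\omega).
\end{equation}
For $k_0$ small, Lemma \ref{drift} and \eqref{sigma} therefore give
\[
-r\le\eps C_0\rho\,(k-\bar z)-\eps c_0k\omega .
\]
If $|x|\ge R$, the right side is nonpositive, since $k-\bar z\le3k$. If $|x|\le R$, we use $\beta^-\ge(\inf M')\rho\,(k-z)^+$, the bound $K\ge\half e^{-2R}$ on $[-2R,2R]$, and \eqref{epsilon}:
\[
-r\le\frac{\eps C_0}{2R}\max\rho\int_{-R}^R(k-z)^+dy\le\half\cK\beta^-(x).
\]
The linear terms in \eqref{residual} are odd in $(k,z)$, so the same proof applies to $-z$.
\end{proof}

\section{Pointwise bounds and decay estimates}\label{sec:decay}

\subsection{Decay in the moving frame}

\begin{proposition}\label{decay}
If $E_0$ is small enough, then for $0\le t<T$
\[
m(t)\le CE_0(1+t)^{-1/2},\qquad |z(t)|_{L^1}\le CE_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the maximum decreases.} The function $m$ is locally Lipschitz. Let $t>0$ be a point of differentiability with $0<m(t)\le k_0$. Suppose that $z(x_0,t)=m(t)$; the case $z(x_0,t)=-m(t)$ is symmetric. Then $\dot m(t)=z_t(x_0,t)$. Use \eqref{key} with $k=m(t)$. We have $\beta^+\equiv0$. At $x_0$ we have $w=S$ and $w_x=S'$, so $\beta=J_x=0$ there. Hence $h(x_0)\dot m\le-c\,(m-\cK z(x_0))$, and so
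\begin{equation}\label{maxprinciple}
\dot m\le-c\,\bigl(m-|\cK z|_{L^\infty}\bigr)\le0 .
\end{equation}
Since $m(0)\le CE_0<k_0$, the function $m$ is nonincreasing, and \eqref{maxprinciple} holds almost everywhere.

\emph{Step 2: the $L^1$ bound.} By $U'<0$, Lemma \ref{contraction} and Step 1,
\[
c\min(|\sigma|,1)\le|U(\cdot-\sigma)-U|_{L^1(-1,1)}\le|\tilde u-U|_{L^1}+2|hz|_{L^\infty}\le CE_0 .
\]
Thus $|\sigma|\le CE_0$, and $|hz|_{L^1}\le|\tilde u-U|_{L^1}+(u_--u_+)|\sigma|\le CE_0$.

\emph{Step 3: dissipation at the upper levels.} Fix $t_0$ with $\mu:=m(t_0)>0$. By Step 1, \eqref{key} holds for all $t\ge t_0$ and $k\in[\mu/2,\mu]$. Integrate it over the bounded open set $\{z>k\}=\{\beta>0\}$. The term $J_x$ has zero integral on each component, and $\int_{\{\beta>0\}}(\beta-\cK\beta^+)\ge0$. Therefore
\[
\int_{\{z>k\}}hz_t\,dx\le-c\iint_{\{z(x)>k\}}K(x-y)\,(k-z(y))^+\,dx\,dy .
\]
Now integrate over $k\in[\mu/2,\mu]$. With $\zeta:=(z-\mu/2)^+$, the left side becomes $\half\frac d{dt}\int h\zeta^2$. On the right, $\int_{\mu/2}^{z(x)}(k-z(y))^+dk\ge\half(\zeta(x)-\zeta(y))^2$ whenever $\zeta(x)>\zeta(y)$. Setting $Z:=\cK\zeta$, so that $\zeta=Z-Z_{xx}$, we obtain
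\[
\frac{d}{dt}\int h\zeta^2\le-c\iint K(x-y)(\zeta(x)-\zeta(y))^2
=-2c\int\zeta\,(\zeta-Z)\le-2c\,|Z_x|_{L^2}^2 .
\]
By Step 2, $\int h\zeta^2\le C\mu E_0$ and $|Z|_{L^1}\le CE_0$. Integrating $(Z^{3/2})_x$ gives $|Z|_{L^\infty}^3\le|Z|_{L^1}|Z_x|_{L^2}^2$. Hence
\[
\int_{t_0}^T|Z|_{L^\infty}^3\,dt\le C\mu E_0^2 .
\]
Since $\cK z\le\mu/2+Z$, and the same argument applies to $-z$, Chebyshev's inequality shows that
\begin{equation}\label{goodtimes}
|\cK z(t)|_{L^\infty}\le\tfrac58\mu\quad\text{for all }t\ge t_0\text{ outside a set of measure at most }CE_0^2/\mu^2 .
\end{equation}

\emph{Step 4: the rate.} Suppose that $m\ge\frac34\mu$ on $[t_0,t_1]$. By \eqref{maxprinciple}, $\dot m\le-c\mu/8$ at almost all those times in $[t_0,t_1]$ at which \eqref{goodtimes} holds. As $\mu\le CE_0$, it follows that
\[
t_1-t_0\le C+CE_0^2/\mu^2\le CE_0^2/\mu^2 .
\]
Apply this at the successive levels $\mu_n=(3/4)^nm(0)$. If $\mu_{n+1}<m(t)\le\mu_n$, then
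\[
t\le\sum_{j\le n}CE_0^2/\mu_j^2\le CE_0^2/m(t)^2 .
\]
Together with $m\le CE_0$, this proves the proposition.
\end{proof}

\subsection{The shock location}

The shift in Theorem \ref{main} is the characteristic issuing from the sonic point:
\begin{equation}\label{alpha}
\dot\alpha(t)=f'\bigl(\tilde u(\alpha(t),t)\bigr),\qquad\alpha(0)=0 .
\end{equation}
We use it in place of $\sigma$ because Lemma \ref{regularity} controls $aU^{(5)}$ but not $U^{(5)}$. With this choice, the coefficient of $U^{(5)}$ in the energy estimate vanishes at $x=0$. From now on $u:=\tilde u(\cdot+\alpha(t),t)-U$.

\begin{corollary}\label{Lp}
If $E_0$ is small enough, then \eqref{estalpha} and the bound \eqref{estLp} for $u$ hold on $[0,T)$.
\end{corollary}

\begin{proof}
The difference $d:=\alpha-\sigma$ satisfies $d(0)=0$ and $\dot d=a(d)+\cO(m)$. By \eqref{inward} and Proposition \ref{decay},
\[
\frac{d}{dt}|d|\le-c\min(|d|,1)+CE_0(1+t)^{-1/2}.
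\]
Hence $|d|<1$, and then $|d|\le CE_0(1+t)^{-1/2}$. Since $|\sigma|\le CE_0$, we get $|\alpha|\le CE_0$. Also,
\[
|u|_{L^\infty}\le C(m+|d|)\le CE_0(1+t)^{-1/2},\qquad |u|_{L^1}\le C(|z|_{L^1}+|d|)\le CE_0,
\]
and interpolation gives the $L^p$ bounds. Finally, $|\dot\alpha|=|f'(u_*+u(0,t))|\le C|u|_{L^\infty}$.
\end{proof}

\section{Nonlinear damping estimate}\label{sec:damping}

In this section $w:=U+u$. For $0<\ell\le1$ put
\[
\Delta:=f^{(5)}(w)-f^{(5)}(U),\qquad
N_\ell(t):=|u|_{L^2}+\ell^{-1/2}|u|_{L^\infty}+\ell^{1/2}|\Delta|_{L^\infty(-\ell,\ell)} .
\]

\begin{proposition}\label{damping}
There are $\delta_1,\eta,C>0$, independent of $\ell$, such that if $|u|_{H^4}\le\delta_1$ on $[0,t]$, then
\[
|u(t)|_{H^4}\le Ce^{-\eta t}|u_0|_{H^4}+C\sup_{0\le s\le t}e^{-\eta(t-s)}N_\ell(s).
\]
\end{proposition}

\begin{proof}
Let $g:=f'(w)-f'(U)-\dot\alpha$, $\hat a:=a+g$ and $\cT:=\partial_t+\hat a\,\partial_x$. Then $\cT w=(\cK-I)M(w)$, and
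\begin{equation}\label{perturbation}
\cT u+gU'+(I-\cK)\bigl(M(w)-M(U)\bigr)=0 .
\end{equation}
By \eqref{alpha}, $g(0,t)=0$. Together with \eqref{inward}, this gives
\begin{equation}\label{g}
|g|\le C|u|_{L^\infty},\qquad |g_x|_{H^2}\le C|u|_{H^3},\qquad |g|\le C|u|_{H^3}|a| .
\end{equation}

\emph{Step 1: the equation for $y:=\partial_x^4u$.} Write $\simeq$ for equality up to a function of $L^2$ norm at most $C|u|_{H^3}$. The functions $w_x$ and $\hat a_x$ are bounded in $H^3$. So the Leibniz and chain rules, with $H^1\subset L^\infty$, give
\begin{align*}
\partial_x^4\cT u&\simeq\cT y+4\hat a_xy,\\
\partial_x^4(I-\cK)\bigl(M(w)-M(U)\bigr)&\simeq M'(w)y,\\
\partial_x^4(gU')\simeq U'\partial_x^4g&\simeq f''(w)U'y+(U')^5\Delta .
\end{align*}
In the last line we used Lemma \ref{regularity} and \eqref{g} in two ways. The function $gU^{(4)}$ tends to zero at $x=0$, so its derivative has no Dirac mass. And $|gU^{(5)}|_{L^2}\le C|u|_{H^3}|aU^{(5)}|_{L^2}$. Thus \eqref{perturbation} yields
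\begin{equation}\label{yeq}
\cT y+\Gamma y\simeq-(U')^5\Delta,\qquad \Gamma:=4\hat a_x+f''(w)U'+M'(w)=b+5a'+\cO(\delta_1).
\end{equation}

\emph{Step 2: the term $\Delta$.} For $f\in C^6$ we have $\Delta=\cO(|u|)$, and this step could be omitted. In general, we write $\Delta$ as a derivative along characteristics away from $x=0$. Take a smooth $\chi$ with $0\le\chi\le1$ and $|\chi'|\le C/\ell$, equal to $0$ for $|x|\le\ell/2$ and to $1$ for $|x|\ge\ell$. Set
\[
\psi:=\chi\,(U')^4/a,\qquad n:=\psi\,\bigl(f^{(4)}(w)-f^{(4)}(U)\bigr).
\]
We have $|\psi|_{L^2}+|a\psi'|_{L^2}\le C\ell^{-1/2}$ and $|\hat a|\le C|a|$. Also, both $\cT w$ and $\cT U$ equal $aU'+\cO(|u|_{L^\infty})$. Hence
\[
|n|_{L^2}+|\cT n-\chi\,(U')^5\Delta|_{L^2}\le C\ell^{-1/2}|u|_{L^\infty}.
\]
By \eqref{yeq}, the function $Y:=y+n$ satisfies
\begin{equation}\label{Yeq}
|\cT Y+\Gamma Y|_{L^2}\le C\bigl(|u|_{H^3}+N_\ell\bigr),\qquad |Y-y|_{L^2}\le CN_\ell .
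\end{equation}

\emph{Step 3: the energy estimate.} Let $W:=1+\Lambda|a|^9$. Then
\[
W\,(b+5a')-\half(Wa)'=b+\tfrac92a'+\Lambda b|a|^9\ge c>0
\]
for $\Lambda$ large: near $x=0$ by \eqref{A5}, and elsewhere by \eqref{inward}. For $\delta_1$ small it follows that $W\Gamma-\half(W\hat a)_x\ge c/2$. We multiply $\cT Y+\Gamma Y$ by $WY$ and integrate. This is justified by Friedrichs' mollifiers, since $Y$ is continuous in time with values in $L^2$ and $\hat a$ is Lipschitz in $x$. By \eqref{Yeq},
\[
\frac{d}{dt}\int WY^2\le-c\,|Y|_{L^2}^2+C\bigl(|u|_{H^3}^2+N_\ell^2\bigr).
\]
For every $\kappa>0$, interpolation gives $|u|_{H^3}\le\kappa|y|_{L^2}+C_\kappa|u|_{L^2}\le\kappa|Y|_{L^2}+C_\kappa'N_\ell$. Taking $\kappa$ small, we obtain
\[
\frac{d}{dt}\int WY^2\le-4\eta\int WY^2+CN_\ell^2 .
\]
The claim follows from Gronwall's inequality and $|u|_{H^4}\le C(|Y|_{L^2}+N_\ell)$.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}

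\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $0<E_0\le1$. Suppose that $|u|_{H^4}\le\delta_1$ on $[0,t]$. Since $\Delta$ is bounded, Corollary \ref{Lp} and Proposition \ref{damping} give, for every $\ell\in(0,1]$,
\[
|u(t)|_{H^4}\le C\bigl(E_0(1+t)^{-1/4}+\ell^{-1/2}E_0(1+t)^{-1/2}+\ell^{1/2}\bigr).
\]
The choice $\ell=E_0(1+t)^{-1/2}$ yields $|u(t)|_{H^4}\le CE_0^{1/2}(1+t)^{-1/4}$. For $E_0$ small this is less than $\delta_1/2$, so by continuity the bound holds on all of $[0,T)$. Then $|\tilde u-U|_{H^4}$ is bounded, and $T=\infty$.

If $f^{(5)}$ is Lipschitz near $u_*$, we instead fix a small $\ell$, independent of $t$ and $E_0$. Then $|\Delta|\le C|u|$ on $(-\ell,\ell)$, so $N_\ell(s)\le CE_0(1+s)^{-1/4}$. Proposition \ref{damping} now gives \eqref{estH} for $u$.

The bounds for $\alpha$ and $|u|_{L^p}$ are those of Corollary \ref{Lp}. Finally,
\[
q=-\partial_x\cK\bigl(M(U+u)-M(U)\bigr).
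\]
Since $K'\in L^1$ and $\partial_x^2\cK=\cK-I$, the operator $\partial_x\cK$ is bounded from $L^p$ to $W^{1,p}$, uniformly in $p$, and from $H^4$ to $H^5$. As $M\in C^5$ and $U'\in H^3$, we get $|q|_{W^{1,p}}\le C|u|_{L^p}$ and $|q|_{H^5}\le C|u|_{H^4}$.
\end{proof}

\appendix
\section{Failure of the linear $H^4$ bound for a $C^5$ flux}

\begin{proof}[Proof of Proposition \ref{counter}]
Define $f$ by $f(u)=\half u^2+o(u^5)$ as $u\to0$ and
\[
f^{(5)}(u)=|u|^{1/3}\quad(u\le0),\qquad f^{(5)}(u)=u^{1/4}\quad(u\ge0).
\]
Take $u_+<0<u_-$ small, with $f(u_+)=f(u_-)$. Then $u_*=0$.

\emph{Step 1: the profile.} In the variable $\tau$ of Lemma \ref{regularity}, \eqref{planar} becomes
\[
U_{\tau\tau}+U_\tau+G(U)=0,\qquad G(u):=f'(u)\bigl(f(u_\pm)-f(u)\bigr).
\]
For $u_\pm$ small, $0<G(u)/u<9/100$ on $(u_+,u_-)$, including the limit at $u=0$. The ratio $p=U_\tau/U$ satisfies $p_\tau=-p^2-p-G(U)/U$, so the region $-1/10<p<0$ is positively invariant. One unstable branch of each saddle $(u_\pm,0)$ enters this region. Along it, $U\to0$ and $p$ tends to the root $\nu\in(-1/10,0)$ of $\nu^2+\nu+G'(0)=0$. Returning to $x$ and joining the two orbits at $x=0$, we obtain a $C^1$ profile with $U'(0)=a'(0)=\nu$. In particular, \eqref{A5} holds.

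\emph{Step 2: its singularities.} Since $1+5\nu>0$, the proof of Lemma \ref{regularity} gives $U\in C^4$. Put
\[
V:=U^{(4)}-U^{(4)}(0),\qquad A:=a^{(4)}-a^{(4)}(0),\qquad\varphi:=f^{(5)}(U)(U')^5 .
\]
As $x\to0^\pm$, we have $\varphi\sim c_\pm|x|^{\gamma_\pm}$ with $c_\pm\ne0$, $\gamma_+=1/3$ and $\gamma_-=1/4$. The function $F_4+\varphi$ is Lipschitz near $0$, so \eqref{Uj} reads $V_\tau+(1+5a')V=-\varphi+\cO(|x|)$. Duhamel's formula for $V/|x|^{\gamma_\pm}$ gives $V\sim-\varphi/(1+(5+\gamma_\pm)\nu)$. By the chain rule, $A=V+\varphi/\nu+o(\varphi)$. Therefore
\begin{equation}\label{ratio}
|V|\ge c|x|^{\gamma_\pm},\qquad A/V\to-\bigl(4+\gamma_\pm+1/\nu\bigr)\qquad\text{as }x\to0^\pm .
\end{equation}
The two limits are different.

\emph{Step 3: a consequence of \eqref{false}.} Fix $v_0\in C_c^\infty$ with $v_0(0)=1$. Suppose that \eqref{false} holds for $u_0=\epsilon v_0$ and all small $\epsilon>0$, with shifts $\alpha_\epsilon$. Then $v_\epsilon:=(\tilde u(\cdot+\alpha_\epsilon,t)-U)/\epsilon$ is bounded in $H^4$ for $0\le t\le1$, and
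\[
\partial_tv_\epsilon=\cL v_\epsilon+\epsilon^{-1}\dot\alpha_\epsilon U'+\cO(\epsilon)\qquad\text{in }L^2\cap L^\infty .
\]
In particular $\partial_tv_\epsilon$ is bounded, so $v_\epsilon(0,t)\ge\half$ on an interval $[0,t_1]$ independent of $\epsilon$. Integrate over this interval. Along a subsequence, $\int_0^{t_1}v_\epsilon\,dt$ converges weakly in $H^4$ to some $v$, and $\alpha_\epsilon(t_1)/\epsilon$ converges to some $s\in\R$. We obtain
\[
v\in H^4,\qquad v(0)>0,\qquad \cL v+sU'\in H^4 .
\]
Since $b=1$, this gives $av-sU\in H^5_{\rm loc}$.

\emph{Step 4: contradiction.} Taking four derivatives, we see that $av^{(4)}+a^{(4)}v-sU^{(4)}$ lies in $H^1_{\rm loc}\subset C^{1/2}_{\rm loc}$. Thus $av^{(4)}$ is continuous. Since $v^{(4)}\in L^2$, it vanishes at $0$ and is $\cO(|x|^{1/2})$ along a sequence tending to $0$ from each side. Along these sequences,
\[
v(0)A-sV=\cO(|x|^{1/2}).
\]
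Divide by $V$ and use \eqref{ratio} and $\gamma_\pm<\half$. We find $s=-v(0)(4+\gamma_\pm+1/\nu)$ for both signs. This forces $v(0)=0$, a contradiction.
\end{proof}

\end{document}
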